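\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal Stability Exponents in Funk's Section Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a classical theorem of Minkowski and Funk, an origin-symmetric convex body in $\R^n$ is determined by the
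volumes of its central hyperplane sections. This determination is known to be H\"older stable. In this paper, we
find the optimal H\"older exponent for every $n\ge3$, every $L^p$-norm on the section volumes, and every
$L^q$-norm on the radial functions. It is the minimum of seven explicit expressions. It equals $1/(n-1+1/p)$ for
the Hausdorff distance, and $3/(n+1)$ for $p=q=2$, where the classical estimate has the exponent $2/n$. For
$p=\infty$, $q=2$ in three dimensions it equals $7/9$. The upper bounds rest on an almost orthogonal system of
anisotropic molecules, whose shapes are adapted to the two bodies and vary from point to point. The lower bounds
are attained by bodies with flat creases or with randomly placed round creases.
\end{abstract}

\section{Introduction}

Geometric tomography asks what can be learned about a set from its sections and projections \cite{Gar06}. One of
its oldest results goes back to Minkowski and Funk \cite{Funk13}: an origin-symmetric convex body $K\subset\R^n$
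is determined by its \emph{section function}
\[
V_K(u)=\vol_{n-1}(K\cap u^\perp),\qquad u\in\Sph^{n-1}.
\]
Since measurements are never exact, one also wants to know how close two bodies must be if their section functions
are close. Fix $n\ge3$ and $0<r<R$, and let $\cK$ be the class of origin-symmetric convex bodies which contain
the centered ball of radius $r$ and lie in the centered ball of radius $R$. Writing $\rho_K$ for the radial
function, the quantity of interest is the \emph{modulus of stability}
\[
S_{p,q}(\eps)=\sup\big\{\|\rho_K-\rho_L\|_{L^q(\Sph^{n-1})}:\ K,L\in\cK,\
\|V_K-V_L\|_{L^p(\Sph^{n-1})}\le\eps\big\},\qquad 1\le p,q\le\infty .
\]
On $\cK$, the distance for $q=\infty$ is comparable to the Hausdorff distance, and the distance for $q=1$ is
comparable to the volume of the symmetric difference.

The standard approach expands $\rho_K^{n-1}-\rho_L^{n-1}$ into spherical harmonics and controls the high
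frequencies by a gradient bound. It yields $S_{2,2}(\eps)\le C\eps^{2/n}$, see Groemer \cite{Gro94,Gro96}. Further
H\"older estimates, including estimates in the Hausdorff metric, are due to Campi \cite{Cam98} and Kiderlen
\cite{Kid08}. The parallel question for projections was studied by Bourgain and Lindenstrauss \cite{BL88}. To the
best of our knowledge, the optimal exponents for sections have not been determined. This is the problem we solve.

\subsection{Towards Optimal Exponents}

A complete answer has to provide two things:
\begin{itemize}
\item[(D1)] pairs of convex bodies which are as hard to distinguish as possible,
\item[(D2)] a way of using convexity which is precise enough to exclude all worse pairs.
\end{itemize}
The main difficulty lies in (D2). Convexity bounds the first derivatives of a radial function uniformly and its
second derivatives in the mean. These two isotropic facts turn out to suffice for $p\le2$, and the first one alone
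suffices for $q=\infty$. For $p>2$, however, one also needs to know over how many hyperplanes the difference of
the section functions can be spread. This depends on how the creases of a convex surface can bend, which
isotropic smoothness does not record.

\subsection{The Seven Exponents}

Put $d=n-1$. Each row of the following table describes a family of pairs $K,L\in\cK$, indexed by a large frequency
$\lambda$. The radial functions differ by about $\lambda^{-\tau_i}$ on a set of measure about $\lambda^{-\mu_i}$.
The section functions differ in $L^p$ by $O(\lambda^{-e_i})$, up to a logarithm in the last three rows if
$p=\infty$.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c|c}
i&\text{perturbation}&\tau_i&\mu_i&e_i\\ \hline
1&\text{one small bump}&1&d&d+\frac1p\\
2&\text{one flat crease}&1&1&1+\frac dp\\
3&\text{a plane wave}&2&0&2+\frac{d-1}p\\
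4&\text{one round crease}&1&1&\frac{d+1}2+\frac1p\\
5&\lambda\text{ small bumps}&1+\frac1d&d-1&d+\frac1d\\
6&\lambda\text{ round creases of radius }\lambda^{-1/d}&1+\frac1d&1-\frac1d&\frac{(d+1)^2}{2d}\\
7&\lambda^d\text{ small bumps}&2&0&\frac{d+3}2
\end{array}
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that nothing worse can happen. The optimal exponent is
\begin{equation}\label{eq:theta}
\theta(p,q)=\min_{1\le i\le7}\frac{\tau_i+\mu_i/q}{e_i},
\end{equation}
in the sense that $S_{p,q}(\eps)$ equals $\eps^{\theta(p,q)}$ up to constants and powers of $\log(1/\eps)$. For
each $p$, the upper bound is free of logarithms for all but finitely many $q$. Some special values are
\begin{equation}\label{eq:special}
\begin{aligned}
\theta(p,\infty)&=\frac1{n-1+1/p},&\qquad\theta(p,1)&=\frac2{2+(n-2)\max\{1/p,1/2\}},\\
\theta(2,2)&=\frac3{n+1},&\theta(\infty,2)&=\frac{3n-2}{n^2}.
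\end{aligned}
\end{equation}
Already in $\R^3$, uniformly close section areas lead to four regimes:
\[
\theta(\infty,q)=\min\Big\{\frac45,\ \ \frac23+\frac2{9q},\ \ \frac35+\frac2{5q},\ \ \frac12+\frac1q\Big\},
\]
with transitions at $q=\frac53$, $q=\frac83$, and $q=6$.

To achieve (D2), we place at each point a bump function, called a molecule, on an ellipsoid where the bodies are
affine up to a prescribed error. Thin ellipsoids are expensive to reconstruct from sections, but their cost at a
given frequency is bounded in terms of their volume alone. Convexity in turn limits how often this volume can be
small.

Several ingredients are classical. The ellipsoids are those of the Macbeath regions \cite{Mac52}, whose overlap
properties go back to Ewald, Larman, and Rogers \cite{ELR70}. Controlling anisotropically scaled bumps through an
almost diagonal Gramian is the standard technique for parabolic molecules and $\alpha$-molecules
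\cite{Smi98,GKKS16}. The change of variables by the logarithmic Laplace transform is taken from Klartag
\cite{Kla06}. What is new is their combination in estimate \eqref{eq:G3}, together with the matching examples.

\subsection{Expected Impact}

We see two directions in which the results may be useful.
\begin{itemize}
\item \emph{Geometric Tomography:} Formula \eqref{eq:theta} gives the worst-case accuracy of reconstruction from
section volumes with deterministic errors. Any body in $\cK$ which fits the data attains this accuracy, and no
method has a better exponent.
\item \emph{Harmonic Analysis:} The upper bounds use only that the unknown is a difference of Lipschitz convex
functions. We expect the molecules of Section~\ref{sec:mol} to apply to other integral transforms of such
functions.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:chart} translates the problem into one for the Euclidean Radon transform. The seven examples are
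presented in Section~\ref{sec:ex}. Section~\ref{sec:mol} introduces the molecules and estimates their
superpositions, and Section~\ref{sec:stab} states and proves the main theorem. The more technical proofs are
collected in Section~\ref{sec:proofs}.

\section{From Convex Bodies to Convex Functions}\label{sec:chart}

Throughout, $d=n-1\ge2$. We write $B_a$ for the closed centered ball of radius $a$ in $\R^d$, and we put $B=B_1$
and $\br z=(1+|z|^2)^{1/2}$. Constants, including those implied by $\lesssim$ and $\asymp$, depend only on
$n,r,R,p,q$. The exponent conjugate to $p$ is $p'$.

\subsection{Sections and the Radon Transform}

We pass to an affine chart, in which the norm of a body becomes a convex function. For $K,L\in\cK$, set
\[
f_K(z)=\|(z,1)\|_K,\qquad F_{K,L}=f_K^{-d}-f_L^{-d},\qquad z\in\R^d .
\]
The Radon transform of a function $F$ on $\R^d$ is $\cR F(\omega,s)=\int_{z\cdot\omega=s}F$, where
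$(\omega,s)\in\Sph^{d-1}\times\R$. We identify $(\omega,s)$ with the unit vector
$u=(\omega,-s)/\br s\in\Sph^{n-1}$, so that $du=\br s^{-d-1}d\omega\,ds$.

\begin{lemma}\label{lem:chart}
For $K,L\in\cK$, the following statements hold.
\begin{enumerate}
\item[(i)] $F_{K,L}$ is a difference of two convex functions with Lipschitz constants $\lesssim1$, and
$|F_{K,L}(z)|\lesssim\br z^{-d}$.
\item[(ii)] For $z\in B_4$, we have $|F_{K,L}(z)|\asymp|(\rho_K-\rho_L)((z,1)/\br z)|$.
\item[(iii)] $(V_K-V_L)(u)=\frac2d\br s\,\cR F_{K,L}(\omega,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f_K$ is convex and $r^{-1}$-Lipschitz, and $f_K\ge\br z/R$. With $C=dR^{d+1}$, the map
$y\mapsto y^{-d}+Cy$ is convex, increasing, and Lipschitz on $[1/R,\infty)$. Hence $f_K^{-d}+Cf_K$ is convex and
Lipschitz, which gives (i). Part (ii) follows from $\rho_K((z,1)/\br z)=\br z/f_K(z)$.

For (iii), parametrize the upper half of $u^\perp$ by $y\cdot(z,1)$ with $y>0$ and $z\cdot\omega=s$. The plane
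$\{(z,1):z\cdot\omega=s\}$ has distance $\br s$ from the origin, so the volume element is
$\br s\,y^{d-1}dy\,dz$. Now integrate over $y\le1/f_K(z)$ and use the symmetry of $K$.
\end{proof}

Let $|D|$ be the Fourier multiplier with symbol $|\xi|$ in the variable $s$, for the Fourier transform with kernel
$e^{-2\pi is\xi}$. For $\Theta\in C_c^\infty(\R^d)$, we define
\[
\Lambda\Theta=\tfrac12|D|^{d-1}\cR\Theta,\qquad T\Theta(u)=\tfrac d2\br s^d\,\Lambda\Theta(\omega,s).
\]
Away from the origin, the convolution kernel of $|D|^{d-1}$ is a multiple of $|s|^{-d}$. Hence $\Lambda\Theta$ and
$\partial_s\Lambda\Theta$ are $O(\br s^{-d})$, and $T\Theta$ is a bounded function on $\Sph^{n-1}$.

\begin{lemma}\label{lem:dual}
For $K,L\in\cK$ and $\Theta\in C_c^\infty(\R^d)$, we have
\[
\int_{\R^d}F_{K,L}\,\Theta\,dz=\int_{\Sph^{n-1}}(V_K-V_L)\,T\Theta\,du .
\]
\end{lemma}

\begin{proof}
Fourier inversion in polar coordinates gives the usual formula
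$\Theta(z)=\int\Lambda\Theta(\omega,z\cdot\omega)\,d\omega$, see \cite[Section II.2]{Nat86}. Since
$\cR|F_{K,L}|\lesssim\br s^{-1}$, Fubini's theorem turns the left-hand side into
$\iint\cR F_{K,L}\,\Lambda\Theta\,d\omega\,ds$. It remains to insert Lemma~\ref{lem:chart}(iii).
\end{proof}

\subsection{Dyadic Decomposition}

Fix a smooth radial function $\varphi\ge0$, supported in $B$, with integral one. Put
$\varphi_\lambda=\lambda^d\varphi(\lambda\,\cdot)$ and $\chi_\lambda=\varphi_\lambda-\varphi_{\lambda/2}$. A
Lipschitz function $F$ then has the uniformly convergent expansion
\begin{equation}\label{eq:LP}
F=F*\varphi+\sum_{\lambda=2,4,8,\dots}F_\lambda,\qquad F_\lambda=F*\chi_\lambda .
\end{equation}
The next lemma contains the isotropic consequences of convexity.

\begin{lemma}\label{lem:iso}
There is a constant $c_0>0$ such that, for all $K,L\in\cK$, the function $F=c_0F_{K,L}$ is a difference $v_1-v_2$
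of convex $1$-Lipschitz functions and satisfies
\[
\|F_\lambda\|_\infty\le\lambda^{-1},\qquad\|F_\lambda\|_{L^1(B)}\le|B|\,\lambda^{-2}.
\]
\end{lemma}

\begin{proof}
It suffices to prove the estimates up to constants. The first holds because $F$ is Lipschitz and $\chi_\lambda$
has mean zero. For the second, note that $\chi_2$ is radial with mean zero, so its Newtonian potential is
supported in $B$. By scaling, $F_\lambda$ is the convolution of $\Delta v_1-\Delta v_2$ with a function supported
in $B$ of $L^1$-norm $\lesssim\lambda^{-2}$. The positive measures $\Delta v_j$ have mass $\lesssim1$ on $B_2$, as
one sees by integrating by parts against a cutoff function.
\end{proof}

\section{Examples of Nearly Indistinguishable Bodies}\label{sec:ex}

We now turn to (D1). It is convenient to prescribe the function $F_{K,L}$ first and to build the bodies afterwards.

\begin{definition}
A family of smooth functions $F$ supported in $B_4$ is \emph{admissible} if for each member there is a smooth
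convex function $v$ on $\R^d$ such that
\[
-\nabla^2v\le\nabla^2F\le\nabla^2v,
\]
and such that $F,\nabla F,v,\nabla v$ are bounded on $B_5$, uniformly over the family.
\end{definition}

The following lemma is proved in Subsection~\ref{ssec:real}.

\begin{lemma}\label{lem:real}
For each admissible family there is $\gamma>0$ such that every member satisfies $\gamma F=F_{K,L}$ for some
$K,L\in\cK$. These bodies obey
\[
\|\rho_K-\rho_L\|_q\gtrsim\|F\|_q,\qquad\|V_K-V_L\|_p\lesssim\|\cR F\|_{L^p(\Sph^{d-1}\times\R)},
\]
with constants which are uniform over the family.
\end{lemma}

For the examples, fix a nonzero function $h_0\in C_c^\infty((-1,1))$ and let $h=h_0^{(d+1)}$. Also fix a smooth
cutoff $0\le\zeta\le1$ which equals one on $B_2$ and is supported in the interior of $B_3$. In this section,
$\lambda\ge2$ is any real number.

\subsection{Flat Creases}

Rows 2 and 3 of \eqref{eq:table} are realized by functions which oscillate in a single direction.

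\begin{prop}\label{prop:flat}
The families $F^{(2)}=\lambda^{-1}h(\lambda z_1)\zeta(z)$ and $F^{(3)}=\lambda^{-2}\cos(\lambda z_1)\zeta(z)$ are
admissible. For $i=2,3$, they satisfy
\[
\|F^{(i)}\|_q\gtrsim\lambda^{-\tau_i-\mu_i/q},\qquad\|\cR F^{(i)}\|_p\lesssim\lambda^{-e_i}.
\]
\end{prop}

The proof is given in Subsection~\ref{ssec:flat}.

\subsection{Round Creases}

The other five rows come from one construction. For $\lambda^{-1}\le\kappa\le\delta\le1$, let
\[
H(z)=\frac\delta\lambda\,h\Big(\frac\lambda\kappa\big(|z|^2-\kappa^2\big)\Big).
\]
This is a crease of width $\lambda^{-1}$ and slope $\delta$ along a sphere of radius $\kappa$. For
$\kappa=\lambda^{-1}$ it is just a small bump. We add up $\asymp\delta^{-d}$ copies,
\begin{equation}\label{eq:rings}
F(z)=\sum_{j\in\Z^d,\ 8\delta|j|\le1}\sigma_j\,H(z-x_j),\qquad\sigma_j\in\{-1,1\},\quad x_j\in8\delta j+B_\delta .
\end{equation}

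\begin{prop}\label{prop:round}
The functions \eqref{eq:rings} form an admissible family, and
\[
\|F\|_q\asymp\frac\delta\lambda\Big(\frac{\kappa^{d-1}}{\lambda\delta^d}\Big)^{1/q}.
\]
With $b=\frac\delta\lambda(\frac\kappa\lambda)^{(d-1)/2}$, the following statements hold.
\begin{enumerate}
\item[(i)] If $\delta=1$, then $\|\cR F\|_p\lesssim b\lambda^{-1/p}$.
\item[(ii)] If $\delta\le\lambda^{-1/d}$ and $p<\infty$, the signs and centers can be chosen such that
$\|\cR F\|_p\lesssim b(\lambda\delta^d)^{-1/2}$. For $p=\infty$, the same is true with an additional factor
$\log\lambda$.
\end{enumerate}
\end{prop}

The proof is given in Subsection~\ref{ssec:round}. Rows $1,4,5,6,7$ of \eqref{eq:table} result, in this order, from
the choices
\begin{equation}\label{eq:choices}
(\delta,\kappa)=(1,\lambda^{-1}),\quad(1,1),\quad(\lambda^{-1/d},\lambda^{-1}),\quad
(\lambda^{-1/d},\lambda^{-1/d}),\quad(\lambda^{-1},\lambda^{-1}).
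\end{equation}

\section{Analysis of Adapted Molecules}\label{sec:mol}

This section provides (D2). We fix a level $0<t\le1$ and a function
\begin{equation}\label{eq:v}
v(z)=v_0(z)+|z|^2,\qquad v_0:\R^d\to\R\text{ convex and $4$-Lipschitz}.
\end{equation}
All constants are independent of $t$ and $v$.

\subsection{Definition and Almost Orthogonality}

The \emph{Macbeath region} of $v$ at $x\in\R^d$ is
\[
M(x)=\{z\in\R^d:\ v(x+z)+v(x-z)-2v(x)\le t\}.
\]
It is an origin-symmetric convex body, it lies in $B$, and it depends continuously on $x$. Let $A_x$ be the
positive definite symmetric matrix for which $A_xB$ is the ellipsoid of maximal volume in $\frac18M(x)$. Then
$A_x$ is continuous in $x$, and John's theorem gives $\det A_x\asymp|M(x)|$.

\begin{definition}
The \emph{system of molecules adapted to $v$ at level $t$} consists of the functions
\[
\phi_x(z)=(\det A_x)^{-1}\varphi\big(A_x^{-1}(z-x)\big),\qquad x\in B.
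\]
\end{definition}

Each $\phi_x$ is a probability density which is symmetric about $x$. If $v+f$ and $v-f$ are both convex, the second
differences of $f$ are dominated by those of $v$, and therefore
\begin{equation}\label{eq:repro}
\Big|\int f\phi_x\,dz-f(x)\Big|\le\frac t2 .
\end{equation}
Thus the molecules reproduce $f$ at the accuracy we are interested in. They have two further properties.

\begin{prop}\label{prop:mol}
The following statements hold.
\begin{enumerate}
\item[(i)] $\int_B\phi_x(z)\,dx\lesssim1$ for all $z\in\R^d$.
\item[(ii)] $\int_B(\det A_x)^{-2}\,dx\lesssim t^{-d}$.
\end{enumerate}
\end{prop}

Part (i) expresses almost orthogonality, since it bounds the row integrals of the Gramian
$(\int\phi_x\phi_{x'})_{x,x'}$. Part (ii) says that, in the mean, the molecules are no smaller than for
$v=|z|^2$. We postpone the proof to Subsection~\ref{ssec:mol}.

\subsection{The Cost of a Superposition}

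By Lemma~\ref{lem:dual}, the cost of reading off $\int F_{K,L}\Theta$ from the sections is a norm of $T\Theta$. We
now estimate this cost for a superposition of molecules at frequency $\lambda$.

\begin{theorem}\label{thm:cost}
Let $2\le\lambda\le1/t$. Let $\Omega\subset B$ have measure $m|B|$, and let $\sigma:\Omega\to[-1,1]$ be measurable.
Put
\[
\Phi=\int_\Omega\sigma(x)\,\phi_x\,dx,\qquad G=T(\Phi*\chi_\lambda).
\]
Then, with all norms taken on $\Sph^{n-1}$,
\begin{align}
\|G\|_\infty&\lesssim\min\{\lambda^dm,\lambda^{d-1}\},\qquad\|G\|_1\lesssim\lambda^{d-1}m,\label{eq:G1}\\
\|G\|_2&\lesssim\lambda^{(d-1)/2}m^{1/2},\label{eq:G2}\\
\|G\|_1&\lesssim\lambda^{-1}t^{-d/2}m^{1/2}.\label{eq:G3}
\end{align}
\end{theorem}

\begin{proof}
The function $\Phi$ is supported in $B_2$ and satisfies $\|\Phi\|_1\lesssim m$. Proposition~\ref{prop:mol}(i) gives
$\|\Phi\|_\infty\lesssim1$, and hence $\|\Phi\|_2^2\lesssim m$.

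Since $\varphi$ is radial, $\Psi=\Lambda\varphi$ depends only on $s$, and $|\Psi|+|\Psi'|\lesssim\br s^{-d}$. By
scaling, $|\Lambda\chi_\lambda(s)|\lesssim\lambda^d\br{\lambda s}^{-d}$. Consider
\[
g=\Lambda(\Phi*\chi_\lambda)=\cR\Phi*\Lambda\chi_\lambda ,
\]
where the last convolution is in $s$. For $|s|\ge4$ we obtain $|g|\lesssim m|s|^{-d}$, that is, $|G|\lesssim m$.
This is dominated by each of the asserted bounds, because $m\le1$ and $t^{-d/2}\ge\lambda$. On $|s|\le4$, the norms
of $G$ and $g$ are comparable. It therefore suffices to estimate $g$ on $\Sph^{d-1}\times\R$.

For each $\omega$, we have $\|\cR\Phi(\omega,\cdot)\|_1\lesssim m$ and $\|\cR\Phi(\omega,\cdot)\|_\infty\lesssim1$.
Moreover, $\|\Lambda\chi_\lambda\|_\infty\lesssim\lambda^d$ and
$\|\Lambda\chi_\lambda\|_{L^1(\R)}\lesssim\lambda^{d-1}$. Young's inequality now gives \eqref{eq:G1}. The Fourier
slice theorem and Plancherel's theorem give
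\[
\|g\|_2^2\asymp\int_{\R^d}|\xi|^{d-1}|\hat\chi_\lambda(\xi)|^2|\hat\Phi(\xi)|^2\,d\xi\lesssim\lambda^{d-1}m,
\]
which is \eqref{eq:G2}.

For \eqref{eq:G3}, we look at one molecule at a time. With $w=|A_x\omega|$, a change of variables yields
\[
\Lambda\phi_x(\omega,s)=w^{-d}\,\Psi\Big(\frac{s-x\cdot\omega}w\Big).
\]
The function $\cR\chi_\lambda$ has mean zero, has $L^1(\R)$-norm at most $2$, and is supported in
$|s|\le2/\lambda$. Since $\Lambda(\phi_x*\chi_\lambda)=\Lambda\phi_x*\cR\chi_\lambda$, it follows that
\[
\|\Lambda(\phi_x*\chi_\lambda)(\omega,\cdot)\|_1\le\frac4\lambda\,\|\partial_s\Lambda\phi_x(\omega,\cdot)\|_1
\lesssim\lambda^{-1}|A_x\omega|^{-d}.
\]
Polar coordinates show that $\int_{\Sph^{d-1}}|A_x\omega|^{-d}d\omega=d\,|A_x^{-1}B|\asymp(\det A_x)^{-1}$. So only
the volume of the molecule enters, whatever its eccentricity. By the Cauchy--Schwarz inequality and
Proposition~\ref{prop:mol}(ii),
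\[
\|g\|_1\lesssim\lambda^{-1}\int_\Omega(\det A_x)^{-1}dx\lesssim\lambda^{-1}m^{1/2}t^{-d/2}.\qedhere
\]
\end{proof}

\section{Optimal Stability}\label{sec:stab}

We first deduce a constraint on each level set of each dyadic piece of $F_{K,L}$. The main theorem then follows by
summation.

\subsection{Level Sets}

Let $K,L\in\cK$ satisfy $\|V_K-V_L\|_p\le\eps$, and let $F=c_0F_{K,L}=v_1-v_2$ be as in Lemma~\ref{lem:iso}. For
dyadic $\lambda\ge2$ and $t>0$, set
\[
\Omega=\{x\in B:|F_\lambda(x)|>t\},\qquad m=m(\lambda,t)=|\Omega|/|B| .
\]
Suppose that $m>0$, and write $t=\lambda^{-\tau}$ and $m=\lambda^{-\mu}$. By Lemma~\ref{lem:iso} and Chebyshev's
inequality, $(\tau,\mu)$ lies in the region
\[
P=\{(\tau,\mu):\ \tau\ge1,\ \mu\ge0,\ \tau+\mu\ge2\}.
\]
The next result shows that every level set is controlled by a convex combination of the seven examples.

\begin{prop}\label{prop:level}
There are $c_1,\dots,c_7\ge0$ with sum one and $a,a'\ge0$ such that
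\[
\tau=\sum_ic_i\tau_i+a,\qquad\mu=\sum_ic_i\mu_i+a',\qquad\text{and}\qquad
\eps^{-1}\lesssim\lambda^e\quad\text{for}\quad e=\sum_ic_ie_i+a .
\]
\end{prop}

\begin{proof}
The function $v=(v_1+v_2)*(\varphi_\lambda+\varphi_{\lambda/2})+|z|^2$ has the form \eqref{eq:v}, and
$v\pm F_\lambda$ are convex. We use the molecules adapted to $v$ at level $t$, and we apply
Theorem~\ref{thm:cost} with $\sigma=\sgn F_\lambda$. By \eqref{eq:repro} and Lemma~\ref{lem:dual},
\begin{equation}\label{eq:test}
\frac t2\,|\Omega|\le\int F_\lambda\Phi=\int F\,(\Phi*\chi_\lambda)\le c_0\,\eps\,\|G\|_{p'} .
\end{equation}
For every $p$, H\"older's inequality and \eqref{eq:G1} give $\|G\|_{p'}\lesssim\lambda^{d-1+1/p}m$. Hence
$\eps^{-1}\lesssim\lambda^e$ holds with
\begin{equation}\label{eq:e1}
e=\tau+d-1+\tfrac1p .
\end{equation}
To obtain further admissible values of $e$, let $N=\lambda^{(d-1)/2}m^{1/2}$ be the bound in \eqref{eq:G2}.
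Theorem~\ref{thm:cost} and the inequality $\|G\|_1\lesssim\|G\|_2$ show that
\begin{align*}
\|G\|_\infty&\lesssim N\lambda^{\nu/2}&&\text{for }\nu=d-1+\mu\text{ and }\nu=d+1-\mu,\\
\|G\|_1&\lesssim N\lambda^{-\nu/2}&&\text{for }\nu=0,\ \nu=\mu-d+1,\text{ and }\nu=d+1-d\tau .
\end{align*}
We interpolate \eqref{eq:G2} with the first line if $p\le2$, and with the second line if $p\ge2$. In both cases
$\|G\|_{p'}\lesssim N\lambda^{\nu(1/p-1/2)}$. By \eqref{eq:test}, $\eps^{-1}\lesssim\lambda^e$ also holds with
\begin{equation}\label{eq:e2}
e=\tau+\frac{d-1+\mu}2+\Big(\frac1p-\frac12\Big)\nu .
\end{equation}

For each $p$, the following convex pieces cover $P$. On each piece we choose one affine function $e(\tau,\mu)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
&\text{piece of }P&\text{choice of }e&\text{vertices }(\tau_i,\mu_i)\\ \hline
\text{all }p&\mu\ge d&\eqref{eq:e1}&i=1\\ \hline
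p\le2&\mu\le1&\eqref{eq:e2},\ \nu=d-1+\mu&i=2,3\\
p\le2&1\le\mu\le d&\eqref{eq:e2},\ \nu=d+1-\mu&i=1,2\\ \hline
p\ge2&\tau\ge1+\frac1d,\ \ \mu\le d-1&\eqref{eq:e2},\ \nu=0&i=5,6,7\\
p\ge2&d-1\le\mu\le d,\ \ \mu\ge d(2-\tau)&\eqref{eq:e2},\ \nu=\mu-d+1&i=1,5\\
p\ge2&\tau\le1+\frac1d,\ \ \mu\le d(2-\tau)&\eqref{eq:e2},\ \nu=d+1-d\tau&i=1,4,5,6
\end{array}
\]
Substitution shows that $e(\tau_i,\mu_i)=e_i$ at every listed vertex. The last piece is the convex hull of its
vertices. The first piece is its vertex plus $[0,\infty)^2$, and there $e$ does not depend on $\mu$. Each remaining
piece is the convex hull of its vertices plus $[0,\infty)\times\{0\}$. On all unbounded pieces,
$\partial e/\partial\tau=1$. The claim follows by representing $(\tau,\mu)$ within a piece which contains it.
\end{proof}

\subsection{Optimality Result}

We call the pair $(p,q)$ \emph{regular} if all indices $i$ attaining the minimum in \eqref{eq:theta} have the same
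values of $\tau_i$ and of $e_i$.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $0<r<R$, and $1\le p,q\le\infty$, and let $\theta=\theta(p,q)$ be given by \eqref{eq:table} and
\eqref{eq:theta}. Then
\[
\eps^\theta\,\big(\log\tfrac1\eps\big)^{-1}\lesssim S_{p,q}(\eps)\lesssim\eps^\theta\,\big(\log\tfrac1\eps\big)^{2}
\qquad\text{for }0<\eps\le\tfrac12 .
\]
The logarithm in the upper bound can be omitted if $(p,q)$ is regular. The logarithm in the lower bound can be
omitted if $p<\infty$ or $q=\infty$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} By monotonicity, we may assume that $\eps$ is small. Let $i$ attain the minimum in
\eqref{eq:theta}. If $q=\infty$, we can and do take $i=1$. Lemma~\ref{lem:real}, Propositions~\ref{prop:flat} and
\ref{prop:round}, and the choices \eqref{eq:choices} provide, for every $\lambda\ge2$, bodies $K,L\in\cK$ with
\[
\|\rho_K-\rho_L\|_q\gtrsim\lambda^{-\theta e_i},\qquad\|V_K-V_L\|_p\le C\lambda^{-e_i}.
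\]
An additional factor $\log\lambda$ appears in the second estimate only if $p=\infty$ and $i\ge5$. It remains to
choose $\lambda$ such that the right-hand side of the second estimate equals $\eps$.

\emph{Upper bound.} Finitely many rotated copies of the cap $\{(z,1)/\br z:z\in B\}$ cover $\Sph^{n-1}$. By
Lemma~\ref{lem:chart}(ii), it thus suffices to estimate $\|F\|_{L^q(B)}$. Lemma~\ref{lem:dual}, applied to
translates of $\varphi$, gives $|F*\varphi|\lesssim\eps$ on $B$. From \eqref{eq:LP} we obtain
\begin{equation}\label{eq:sum}
\|F\|_{L^q(B)}\lesssim\eps+\sum t\,m(\lambda,t)^{1/q}.
\end{equation}
The sum runs over all $\lambda=2^\ell$ and $t=2^{-k}$ with integers $1\le\ell\le k$ and $m(\lambda,t)>0$.

Let $C\ge1$ be the constant implied in Proposition~\ref{prop:level}, and define $\eta$ by $2^{-\eta}=C\eps$. For a
given term of the sum we then have $\eta\le e\ell$ and $k=\tau\ell$. Write this term as
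$t\,m^{1/q}=2^{-\theta\eta}2^{-E}$. Proposition~\ref{prop:level} yields
\begin{equation}\label{eq:excess}
E=\Big(\tau+\frac\mu q\Big)\ell-\theta\eta
=\sum_ic_i\ell\Big(\tau_i+\frac{\mu_i}q-\theta e_i\Big)+(1-\theta)a\ell+\frac{a'\ell}q+\theta(e\ell-\eta).
\end{equation}
Every summand on the right is nonnegative, by the definition of $\theta$ and because
$0<\theta\le\frac4{d+3}<1$. Hence $E\ge\max\{0,k-\theta\eta\}$. Since $\ell\le k$, this gives
$\sum2^{-E}\lesssim(\log\frac1\eps)^2$, and \eqref{eq:sum} proves the general upper bound.

Now let $(p,q)$ be regular, and let $\tau_*,e_*$ be the values shared by the minimizing indices. By
\eqref{eq:excess}, the quantities $a\ell$ and $e\ell-\eta$ are $\lesssim E$, and so is $c_i\ell$ for every
non-minimizing index $i$. Consequently,
\[
|e_*\ell-\eta|+|k-\tau_*\ell|\lesssim E .
\]
Thus $E$ dominates the distance of the lattice point $(\ell,k)$ from the fixed point
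$(\eta/e_*,\tau_*\eta/e_*)$. It follows that $\sum2^{-E}\lesssim1$, and $\|F\|_{L^q(B)}\lesssim\eps^\theta$.
\end{proof}

\begin{remark}
For fixed $p$, all but finitely many $q$ are regular. Indeed, the seven expressions in \eqref{eq:theta} are affine
functions of $1/q$. Two of them can coincide identically only if they have the same ratio $\mu_i/\tau_i$. This
happens only for the index pairs $\{2,4\}$ and $\{3,7\}$. In these cases the $\tau_i$ agree, and coincidence forces
the $e_i$ to agree as well. We do not know whether the remaining logarithms in Theorem~\ref{thm:main} are needed.
\end{remark}

\subsection{Special Cases}

For $q=\infty$, the minimum in \eqref{eq:theta} is attained only by $i=1$, except that $i=2$ ties with it when
$p=1$, with the same $\tau_i$ and $e_i$. For $p=q=2$, it is attained exactly by $i=2$ and $i=4$, which again have
the same $\tau_i$ and $e_i$. These pairs are therefore regular, and we obtain the exact orders.

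\begin{cor}\label{cor:special}
For $n\ge3$, $1\le p\le\infty$, and $0<\eps\le\frac12$,
\[
S_{p,\infty}(\eps)\asymp\eps^{1/(n-1+1/p)}\qquad\text{and}\qquad S_{2,2}(\eps)\asymp\eps^{3/(n+1)} .
\]
\end{cor}

The uniform estimate carries over to sections of lower dimension.

\begin{cor}
Let $2\le k\le n-1$ and $K,L\in\cK$. If $|\vol_k(K\cap W)-\vol_k(L\cap W)|\le\eps$ for all $k$-dimensional
subspaces $W$, then the Hausdorff distance of $K$ and $L$ is $\lesssim\eps^{1/k}$. The exponent is optimal.
\end{cor}

\begin{proof}
Apply Corollary~\ref{cor:special} with $p=\infty$ in every subspace of dimension $k+1$. For optimality, let $K$ be
the convex hull of the ball of radius $r$ and the points $(\pm R,0,\dots,0)$, and let
$L=K\cap\{|X_1|\le R-\delta\}$ for small $\delta>0$. The Hausdorff distance is at least $\delta$. Since
$K\setminus L$ lies in two balls of radius $\lesssim\delta$, all $k$-dimensional sections differ by
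$\lesssim\delta^k$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section~\ref{sec:ex}}

We will use the function $\beta(y)=y+\log(1+\exp y)$. It satisfies $1\le\beta'\le2$ and $\beta''>0$.

\subsubsection{Proof of Lemma~\ref{lem:real}}\label{ssec:real}

Let $r_0=(r+R)/2$ and $f_0(z)=\br z/r_0$. Then $\nabla^2f_0\ge2cI$ on $B_5$ for some $c>0$. Choose a smooth cutoff
$0\le\zeta_1\le1$ which equals one on $B_4$ and is supported in $B_5$, and put
\[
f=f_0+\gamma_1\zeta_1v,\qquad\tilde f=(f^{-d}+\gamma F)^{-1/d}=f\,(1+\gamma f^dF)^{-1/d}.
\]
Since $v$ and $\nabla v$ are bounded on $B_5$, a sufficiently small $\gamma_1>0$ gives
\[
\nabla^2f\ge cI+\gamma_1\zeta_1\nabla^2v\qquad\text{on }B_5 .
\]
In particular, $f$ is convex. On $B_4$, the functions $f,\nabla f,F,\nabla F$ are bounded, and the chain rule gives
\[
\nabla^2\tilde f=(1+O(\gamma))\,\nabla^2f+O(\gamma)\,\nabla^2F+O(\gamma),
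\]
where the first two error terms are scalars. As $\pm\nabla^2F\le\nabla^2v$, this matrix is nonnegative once
$\gamma$ is small compared with $\gamma_1$ and $c$. Outside $B_4$ we have $\tilde f=f$. So $\tilde f$ is convex too.

The function $X=(X',X_n)\mapsto|X_n|f(X'/X_n)$ is even and $1$-homogeneous. It is convex on each of the half-spaces
$\pm X_n>0$, and it equals $|X|/r_0$ for $|X'|>5|X_n|$. It thus extends to a function which is locally convex on
$\R^n\setminus\{0\}$. By continuity this extension is convex, and hence it is a norm. The same holds for
$\tilde f$. Let $L$ and $K$ be the respective unit balls. Their radial functions are $r_0+O(\gamma_1)$, so that
$K,L\in\cK$ for small $\gamma_1$, and $F_{K,L}=\gamma F$ by construction. The two norm estimates follow from
Lemma~\ref{lem:chart}(ii) and (iii), because $\cR F$ vanishes for $|s|>4$.\qed

\subsubsection{Proof of Proposition~\ref{prop:flat}}\label{ssec:flat}

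The Hessian of $F^{(3)}$ is bounded, so $v=C|z|^2$ shows admissibility. The Hessian of $F^{(2)}$ is bounded except
for its $(1,1)$-entry, which is $O(\lambda)$ and is supported in $|z_1|\le1/\lambda$. Here we take
$v=C\lambda^{-1}\beta(\lambda z_1)+C|z|^2$. The lower bounds for the $L^q$-norms are immediate.

Write $\omega=(\omega_1,\omega')$. The space $\omega^\perp$ contains a unit vector whose first coordinate is
$|\omega'|$. Both $h$ and $\cos$ are derivatives of order $d+1$ of bounded functions. Integrating by parts $d+1$
times along this vector gives
\[
|\cR F^{(i)}(\omega,s)|\lesssim\lambda^{-\tau_i}\br{\lambda\omega'}^{-d-1},\qquad i=2,3 .
\]
This settles $p=\infty$. The function $\cR F^{(3)}$ is supported in $|s|\le3$, and $\cR F^{(2)}$ is supported in
$|s|\le\lambda^{-1}+3|\omega'|\lesssim\lambda^{-1}\br{\lambda\omega'}$. Since
$\int_{\Sph^{d-1}}\br{\lambda\omega'}^{-d}d\omega\lesssim\lambda^{1-d}$, we conclude that
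\[
\|\cR F^{(3)}\|_p\lesssim\lambda^{-2-(d-1)/p},\qquad\|\cR F^{(2)}\|_p\lesssim\lambda^{-1-d/p}.
\]
These are the asserted bounds.\qed

\subsubsection{Proof of Proposition~\ref{prop:round}}\label{ssec:round}

On the support of $H$ we have $||z|^2-\kappa^2|\le\kappa/\lambda$ and $|z|\le\sqrt2\kappa$. Since $h$ is compactly
supported in $(-1,1)$, we also have $|z|\asymp\kappa$ there. Polar coordinates give
$\|H\|_q\asymp\frac\delta\lambda(\kappa^{d-1}/\lambda)^{1/q}$. The centers $x_j$ are $6\delta$-separated and their
number is $\asymp\delta^{-d}$. This proves the formula for $\|F\|_q$. It also shows that $F$ is supported in $B_4$
and that $|F|+|\nabla F|\lesssim1$.

\emph{Admissibility.} Differentiation gives
\[
\pm\nabla^2H\le C\Big(\frac{\delta\lambda}{\kappa^2}\,z\otimes z+\frac\delta\kappa\,I\Big).
\]
Let $g(z)=(\kappa^2+|z|^2)^{1/2}$ and $U=\frac\delta\lambda\,\beta(\lambda(g-\sqrt2\kappa))$. The function $U$ is
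convex, with
\[
\nabla^2U=\delta\lambda\,\beta''\,\frac{z\otimes z}{g^2}+\delta\,\beta'\,\nabla^2g,\qquad
\nabla^2g\ge\frac{\kappa^2}{g^3}\,I .
\]
On the support of $H$ we have $g\asymp\kappa$ and $\lambda|g-\sqrt2\kappa|\le1$, so that $\beta''\gtrsim1$ there.
Hence $\pm\nabla^2H\le C_1\nabla^2U$ everywhere. On $B_{3\delta}$ we have $|U|\lesssim\delta^2$ and
$|\nabla U|\lesssim\delta$. Therefore $\tilde U=\zeta(\cdot/\delta)\,U$ satisfies
\[
\nabla^2\tilde U\ge\zeta(\cdot/\delta)\nabla^2U-CI,\qquad|\tilde U|+|\nabla\tilde U|\lesssim1 .
\]
The translates $\tilde U(\cdot-x_j)$ have disjoint supports, and $\zeta(\cdot/\delta)=1$ on the support of $H$. So
$v=C_1\sum_j\tilde U(\cdot-x_j)+C_2|z|^2$ has all required properties if $C_2$ is large enough.

\emph{The Radon transform of one crease.} A change of variables in the hyperplane gives
\[
\cR H(\omega,s)=b\,\tilde h\Big(\frac\lambda\kappa(s^2-\kappa^2)\Big),\qquad
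\tilde h(y)=\int_{\R^{d-1}}h(y+|w|^2)\,dw=c\int_y^\infty h(y')(y'-y)^{(d-3)/2}dy' .
\]
The function $\tilde h$ is locally bounded and vanishes for $y\ge1$. For $y\le-2$ we integrate by parts $d+1$
times. Altogether, $|\tilde h(y)|\lesssim\br y^{-2}$. Since $|s^2-\kappa^2|/\kappa\ge||s|-\kappa|$, we arrive at
\begin{equation}\label{eq:RH}
|\cR H(\omega,s)|\lesssim b\,\br{\lambda(|s|-\kappa)}^{-2}.
\end{equation}
For $\delta=1$, the sum \eqref{eq:rings} has a single term, and (i) follows.

\emph{Random signs and centers.} Let $\delta\le\lambda^{-1/d}$ and $Q=b(\lambda\delta^d)^{-1/2}$, so that $Q\ge b$.
Choose all $\sigma_j$ and $x_j$ independently and uniformly. For fixed $(\omega,s)$,
\[
\cR F(\omega,s)=\sum_j\sigma_j\,\cR H(\omega,s-x_j\cdot\omega)
\]
is a sum of independent centered random variables of modulus $\lesssim Q$. The densities of the $x_j$ add up to at
most $C\delta^{-d}$ times the indicator function of $B_2$. By \eqref{eq:RH}, the variance of the sum is therefore
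$\lesssim\delta^{-d}b^2\lambda^{-1}=Q^2$. Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\mathbb P\big(|\cR F(\omega,s)|>CQy\big)\le2\exp(-y),\qquad y\ge1 .
\end{equation}
As $\cR F$ is supported in $|s|\le4$, we obtain $\mathbb E\|\cR F\|_p^p\lesssim Q^p$. This proves (ii) for
$p<\infty$.

For $p=\infty$, note that $\cR F$ is Lipschitz in $(\omega,s)$ with constant $\lesssim1$, because $F$ is Lipschitz
with bounded support. Moreover, $Q\ge b\ge\lambda^{-d-1}$. Hence $\Sph^{d-1}\times[-4,4]$ has a $Q$-net with at most
$\lambda^C$ points. Applying \eqref{eq:bern} with $y=C'\log\lambda$ at each point of this net, we find that
$\|\cR F\|_\infty\lesssim Q\log\lambda$ with positive probability.\qed

\subsection{Proof of Proposition~\ref{prop:mol}}\label{ssec:mol}

Write $\Delta_x(z)=v(x+z)+v(x-z)-2v(x)$. This is an even convex function of $z$ which vanishes at the origin.
Consequently, for $C\ge1$,
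\begin{equation}\label{eq:scale}
\Delta_x(z)\le Ct\quad\Longrightarrow\quad z\in C\,M(x).
\end{equation}

\subsubsection{Almost Orthogonality}

We first prove a version of the overlap lemma from \cite{ELR70}:
\begin{equation}\label{eq:engulf}
x'-x\in\tfrac12M(x)\quad\Longrightarrow\quad\tfrac14M(x)\subset M(x').
\end{equation}
Subtracting a supporting affine function does not change second differences. So we may assume that $v\ge0$ and
$v(x)=0$. Then $v\le t$ on $x+M(x)$. For $z\in\frac12M(x)$, both points $x'\pm z$ belong to $x+M(x)$. Thus
$\Delta_{x'}(z)\le2t$, and \eqref{eq:scale} gives \eqref{eq:engulf}.

Now fix $z$, and let $\phi_x(z)\ne0$. Then $z-x\in\frac18M(x)$, and \eqref{eq:engulf} shows that
$x-z\in\frac12M(z)$. A second application of \eqref{eq:engulf}, with the roles of the points exchanged, gives
$\frac14M(z)\subset M(x)$. Hence $\phi_x(z)\lesssim|M(z)|^{-1}$. Integrating over $x\in z+\frac12M(z)$ proves (i).

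\subsubsection{The Volume Estimate}

We use the following fact \cite[Theorem 5.14]{LV07}. There is a constant $C$, depending only on $d$, such that every
log-concave probability density $f$ on $\R^d$ with barycenter $x$ and covariance matrix $\Sigma$ satisfies
\begin{equation}\label{eq:LV}
\sup f\le Cf(x),\qquad f(x+z)\ge C^{-1}f(x)\quad\text{for }z\in\tfrac19\Sigma^{1/2}B .
\end{equation}
For $\xi\in\R^d$, consider the log-concave probability density
\[
f_\xi(z)=Z(\xi)^{-1}\exp\Big(\frac{\xi\cdot z-v(z)}t\Big).
\]
Its normalizing constant $Z(\xi)$ is finite by \eqref{eq:v}. Let $x(\xi)$ be its barycenter and $\Sigma_\xi$ its
covariance matrix. Differentiation under the integral gives
\[
x(\xi)=t\,\nabla\log Z(\xi),\qquad\frac{\partial x}{\partial\xi}=t^{-1}\Sigma_\xi .
\]
The function $\log Z$ has positive definite Hessian. It grows superlinearly, because $\exp(-v/t)$ is positive on all
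of $\R^d$. Hence $\xi\mapsto x(\xi)$ is a diffeomorphism of $\R^d$.

Let $x=x(\xi)$ and $z\in\frac19\Sigma_\xi^{1/2}B$. By \eqref{eq:LV},
\[
\Delta_x(z)=t\log\frac{f_\xi(x)^2}{f_\xi(x+z)f_\xi(x-z)}\lesssim t .
\]
In view of \eqref{eq:scale}, $M(x)$ contains a fixed multiple of $\Sigma_\xi^{1/2}B$. Thus
$(\det A_{x(\xi)})^2\gtrsim\det\Sigma_\xi$.

If moreover $x\in B$ and $\xi\neq0$, we apply the first inequality in \eqref{eq:LV} at the point $x+\xi/|\xi|$. It
gives
\[
|\xi|\le v(x+\xi/|\xi|)-v(x)+t\log C\le C',
\]
where $C'$ depends only on $d$. The substitution $x=x(\xi)$ now yields
\[
\int_B(\det A_x)^{-2}\,dx\lesssim\int_{|\xi|\le C'}\frac{\det(t^{-1}\Sigma_\xi)}{\det\Sigma_\xi}\,d\xi
\lesssim t^{-d},
\]
which is (ii).\qed

\end{document}
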